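\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\Osc{\operatorname{Osc}}
\def\Var{\operatorname{Var}}
\def\dv{\operatorname{div}}
\def\av#1{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\begin{document}

\title{Multi-scale homogenization with arbitrary integer ratios and a criterion for anomalous slow diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
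We determine when the effective diffusivity of a multi-scale periodic potential $V_0^n=\sum_{k=0}^nU_k(x/R_k)$ decays exponentially with the number of scales. The $U_k$ are uniformly H\"older continuous, and the dimension and the integer ratios $R_k/R_{k-1}\ge2$ are arbitrary. The decay occurs if and only if the oscillation of $V_0^n$ along lines grows linearly in $n$, uniformly in the direction. There is a similar criterion for each eigenvalue. We also find the optimal order of the error in the product bounds of Ben Arous and Owhadi. For bounded ratios we show that the same criterion is necessary and sufficient for the Brownian motion in $V_0^\infty$ to be sub-diffusive with a power law. The exit time and tail estimates hold from every starting point and need no stability hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Media with several well separated scales are described by reiterated homogenization \cite{BLP,AB}. This theory now comes with sharp rates \cite{NSX,NXZ}, and Shen, Xu and Zhuge \cite{SXZ} have extended it to infinitely many scales with summable amplitudes. In these works the medium is uniformly elliptic. When every scale has an amplitude of order one, the contrast is unbounded and the effective diffusivity may tend to zero.

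Ben Arous and Owhadi \cite{BO} studied this situation for the diffusion
\begin{equation}\label{sde}
dy_t=d\omega_t-\nabla V(y_t)\,dt,\qquad V(x)=\sum_k U_k(x/R_k),
\end{equation}
with periodic $C^\alpha$ potentials $U_k$. Their main theorem bounds the effective diffusivity of the first $n+1$ scales by products of one-scale diffusivities, up to a factor $\exp(Cn\rho_{\min}^{-\alpha/2})$, where $\rho_{\min}$ is the smallest ratio between consecutive scales. This gives exponential decay when $\rho_{\min}$ exceeds a threshold depending on the medium. Above a threshold they also prove sub-diffusivity for exit times averaged over the starting point. Their pointwise estimates are conditional on a stability property, which they conjecture.

They ask what happens below the threshold, where different scales can cancel each other. For self-similar media the answer is known in dimension one \cite{Ow}, and in dimension two under symmetry assumptions \cite{BO}. Both cases rest on exact formulas. Owhadi \cite{Ow} also obtained pointwise estimates in dimension one, with an error $\exp(Cn/\rho_{\min})$ for Lipschitz potentials. More recently Armstrong, Bou-Rabee and Kuusi \cite{ABK} proved power-law decay of the diffusivity, and a scaling limit at weak disorder, for random potentials. Their scales are independent and have cubic symmetry in law, so their results do not cover the present model.

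We answer the question in every dimension, with no assumption of self-similarity, symmetry or separation: the only obstruction to exponential decay is that the potential be almost invariant along a line. We then replace $\rho_{\min}^{-\alpha/2}$ by the optimal $\rho_{\min}^{-\alpha}$ in the main theorem of \cite{BO}. Finally we prove pointwise sub-diffusivity without the stability property, and show that it is equivalent to exponential decay.

The proof of the criterion does not homogenize one scale at a time. We insert in the cell problem a function of a single linear form $\xi\cdot x$, with $\xi\in\Z^d$, whose derivative is a lacunary product. Its energy is controlled by the Fourier coefficients at $\xi$ of the invariant measure, viewed at each scale. If these coefficients are small for all $\xi$ outside a subspace, the potential is almost invariant in the orthogonal directions.

Several ingredients are borrowed. Test functions of one coordinate are the classical shorting argument, used for Sierpinski carpets in \cite{BB} (see \cite{Kaj} for general carpets). Our lacunary products are variants of Riesz products \cite{Zy}. The concentration inequality is a non-stationary form of a known one for expanding maps \cite{CG}, and Section \ref{s:var} uses the decomposition of Gordin \cite{Go}. The two-scale estimate combines the usual correctors \cite{JKO} with the idea, taken from \cite{BO}, of comparing a cell solution with its translates. The exit times are estimated by the method of Agmon and Davies \cite{Ag,Da}, with an inequality of cutoff Sobolev type as in \cite{AnB}.

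Section 2 describes the medium, Section 3 states the results and Section 4 proves them.

\section{The multi-scale medium}

Let $\T^d=\R^d/\Z^d$. A function is $R$-periodic if it is invariant under $R\Z^d$, and $\av{\cdot}$ is the mean over a period. We write $\Osc W=\sup W-\inf W$ and $[W]_\alpha=\sup_{x\ne y}|W(x)-W(y)|/|x-y|^\alpha$. The effective diffusivity of a bounded periodic potential $W$ is the symmetric matrix defined by
\begin{equation}\label{defD}
l\cdot D(W)l=\inf_f\frac{\av{|l-\nabla f|^2e^{-2W}}}{\av{e^{-2W}}},\qquad l\in\R^d,
\end{equation}
where $f$ ranges over periodic $H^1$ functions. Its eigenvalues are denoted by $\lambda_1\ge\dots\ge\lambda_d$. The matrix $D(W)$ is invariant under dilations of $W$, and \eqref{defD} gives
\begin{equation}\label{comp}
D(W)\le I_d,\qquad D(W')\le e^{2\Osc(W-W')}D(W).
\end{equation}
We consider the potentials
\[
V_m^n(x)=\sum_{k=m}^nU_k(x/R_k)
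\]
under the following hypotheses.
\begin{enumerate}
\item \underline{The potentials.} Each $U_k$ is $1$-periodic, $U_k(0)=0$, and $[U_k]_\alpha\le K$ for some fixed $\alpha\in(0,1]$ and $K<\infty$. We set $K_0=\sup_k\Osc U_k\le\sqrt d\,K$.
\item \underline{The scales.} $R_0=1$, and the ratios $r_k=R_k/R_{k-1}$ are integers with $r_k\ge2$. We set $\rho_{\min}=\inf r_k$ and $\rho_{\max}=\sup r_k$. We allow $\rho_{\max}=\infty$ unless otherwise stated.
\end{enumerate}
With $K_1=K/(1-2^{-\alpha})$ we have, for $m\le n\le\infty$,
\begin{equation}\label{slow}
[V_m^n]_\alpha\le K_1R_m^{-\alpha}.
\end{equation}
Unless otherwise stated, $c,C,C_0,C_1,\dots$ are positive constants depending only on $d,\alpha,K$. In particular they do not depend on the ratios.

\section{Main results}

\subsection{Estimates of the multi-scale effective diffusivity}

\subsubsection{The central estimate}

\begin{Definition}
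For a linear subspace $F\subset\R^d$ and a continuous periodic function $W$ with Fourier coefficients $\hat W(\xi)$, let
\[
\Osc_FW=\sup_{x\in\R^d,\,h\in F}|W(x+h)-W(x)|,\qquad
\Var_FW=\sum_{\xi\notin F^\perp}|\hat W(\xi)|^2 .
\]
For $1\le j\le d$ let
\[
\Omega_j(n)=\inf_{\dim F=j}\Osc_FV_0^n,\qquad \Sigma_j(n)=\inf_{\dim F=j}\Var_FV_0^n .
\]
\end{Definition}

\begin{Theorem}\label{t:main}
There are positive constants $c,C,q$, depending only on $d,\alpha,K$, such that for all $n\ge0$ and $1\le j\le d$,
\begin{equation}\label{main}
e^{-2\Omega_j(n)}\le\lambda_j\big(D(V_0^n)\big)\le C\exp\Big(-c\,(n+1)\Big(\frac{\Omega_j(n)}{n+1}\Big)^q\Big).
\end{equation}
\end{Theorem}

We make no attempt to optimize $q$. Its value plays no role in the following criterion.

\begin{Corollary}\label{c:iff}
For each $j$ the following are equivalent:
\[
\limsup_{n\to\infty}\frac1n\ln\lambda_j\big(D(V_0^n)\big)<0;\qquad
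\liminf_{n\to\infty}\frac{\Omega_j(n)}n>0;\qquad
\liminf_{n\to\infty}\frac{\Sigma_j(n)}n>0 .
\]
\end{Corollary}

The case $j=1$ characterizes the exponential decay of the whole matrix. The last condition can be read off the Fourier coefficients of the $U_k$. For example, the non-degeneracy hypothesis of \cite{BO} is sufficient at all ratios when the scales do not resonate.

\begin{Corollary}\label{c:nonres}
Suppose that $\sup_k\lambda_1(D(U_k))<1$, and that $\hat U_k$ vanishes on $r_k\Z^d\setminus\{0\}$ for every $k\ge1$. Then $D(V_0^n)$ decays exponentially.
\end{Corollary}

\subsubsection{The optimal error in the product bounds}

The next result sharpens \cite[Theorem 3.1]{BO}, where $\epsilon_n=Cn\rho_{\min}^{-\alpha/2}$ and $\rho_{\min}^\alpha\ge K$ is assumed.

\begin{Theorem}\label{t:prod}
For all $n\ge0$, with $\epsilon_n=C\sum_{k=1}^nr_k^{-\alpha}$,
\begin{equation}\label{prod}
e^{-\epsilon_n}\prod_{k=0}^n\lambda_d\big(D(U_k)\big)\,I_d\le D(V_0^n)\le e^{\epsilon_n}\prod_{k=0}^n\lambda_1\big(D(U_k)\big)\,I_d .
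\end{equation}
The exponent is optimal in both inequalities. More precisely, for every $d$ and $\alpha$ there is a $K$ such that, for all large $\rho$, each inequality fails with $\epsilon_n=n\rho^{-\alpha}$ for some medium with $r_k\equiv\rho$ and all large $n$.
\end{Theorem}

As in \cite{BO}, this follows by induction from a two-scale estimate. For a $1$-periodic $U$ and an $R$-periodic $T$, with $R\in\N^*$, define
\[
l\cdot D(U,T)l=\inf_f\frac{\av{(l-\nabla f)\cdot D(U)(l-\nabla f)\,e^{-2T}}}{\av{e^{-2T}}} .
\]

\begin{Proposition}\label{p:two}
If $U$ is bounded and $[T]_\alpha\le\eta\le\eta_0$, then
\[
e^{-C\eta}D(U,T)\le D(U+T)\le e^{C\eta}D(U,T),
\]
where $C$ depends only on $d$, $\eta_0$ and a bound for $\Osc U$.
\end{Proposition}

A linear error is to be expected from locally periodic homogenization. What the induction needs is that the error be relative and independent of $\Osc T$.

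\subsubsection{The self-similar case}

Suppose that $U_k=U$ and $r_k=\rho$ for all $k$. For $\xi\in\Z^d\setminus\rho\Z^d$ let
\[
c_\rho(\xi)=\sum_{i\ge0}\hat U(\rho^i\xi),\qquad\text{and let}\qquad E_\rho=\operatorname{span}\{\xi:\ c_\rho(\xi)\neq0\}.
\]
Sums of this kind are classical in the theory of lacunary series \cite{Kac}.

\begin{Theorem}\label{t:ss}
For every $\rho\ge2$, the $\dim E_\rho$ smallest eigenvalues of $D(V_0^n)$ decay exponentially, and the others are bounded away from zero. In particular $D(V_0^n)$ decays exponentially if and only if $E_\rho=\R^d$.
\end{Theorem}

\begin{Example}
If $U$ is a trigonometric polynomial whose nonzero frequencies are primitive vectors spanning $\R^d$, there is exponential decay for every $\rho\ge2$. For $U(x)=\sin(2\pi x)-\sin(162\pi x)$ in dimension one, $E_\rho=\{0\}$ exactly when $\rho\in\{3,9,81\}$. These are the exceptional ratios noticed in \cite{BO}.
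\end{Example}

\subsection{Sub-diffusive behavior with infinitely many scales}

Let $V=V_0^\infty$ and $\mu(dx)=e^{-2V(x)}dx$. Let $y_t$ be the diffusion associated with the Dirichlet form $\frac12\int|\nabla f|^2d\mu$ on $L^2(\mu)$. It is the solution of \eqref{sde} when $\alpha=1$ and the $U_k$ are $C^1$. Let $\tau(x,r)$ be its exit time from the ball $B(x,r)$, and set
\[
\Lambda_n=\lambda_1\big(D(V_0^n)\big),\qquad
\lambda^+=\limsup_n\frac{\ln\Lambda_n}n,\qquad
\lambda^-=\liminf_n\frac{\ln\lambda_d(D(V_0^n))}n .
\]
The scales $0,\dots,n$ are effective beyond the length
\begin{equation}\label{ell}
L_n=M_0\,\ell_n\ln\ell_n,\qquad\text{where}\quad \ell_n=C_0R_ne^{\kappa_dK_0(n+1)} .
\end{equation}
The constants $M_0,C_0$, depending on $d,\alpha,K$, and $\kappa_d$, depending on $d$, are fixed in Section \ref{s:diff}. Let $n(r)=\max\{n:L_n\le r\}$.

\begin{Theorem}\label{t:exit}
For all $x\in\R^d$ and $r\ge L_0$,
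\begin{equation}\label{exit}
\frac{c\,r^2}{\Lambda_{n(r)}\ln^2r}\le\E_x[\tau(x,r)]\le\frac{C\,r^2\ln r}{\Lambda_{n(r)}}\Big(\frac r{R_{n(r)}}\Big)^{2K_0/\ln\rho_{\min}} .
\end{equation}
If $\rho_{\max}<\infty$, then $r^{2+\nu_--o(1)}\le\E_x[\tau(x,r)]\le r^{2+\nu_++o(1)}$ as $r\to\infty$, uniformly in $x$, where
\[
\nu_-=\frac{-\lambda^+}{\ln\rho_{\max}+\kappa_dK_0},\qquad
\nu_+=\frac{-\lambda^-}{\ln\rho_{\min}}+\frac{2\kappa_dK_0^2}{(\ln\rho_{\min})^2}.
\]
\end{Theorem}

\begin{Theorem}\label{t:sub}
Assume $\rho_{\max}<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\liminf_n\Omega_1(n)/n>0$;
\item[(ii)] $\lambda^+<0$;
\item[(iii)] $\liminf_{r\to\infty}\inf_x\ln\E_x[\tau(x,r)]/\ln r>2$;
\item[(iv)] $\liminf_{r\to\infty}\ln\E_x[\tau(x,r)]/\ln r>2$ for some $x$.
\end{enumerate}
When they hold, for each $\nu\in(0,\nu_-)$ there is $c_\nu>0$, depending also on the medium, such that for all $x\in\R^d$ and $t\ge r>0$,
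\begin{equation}\label{tail}
\P_x\Big[\sup_{s\le t}|y_s-x|\ge r\Big]\le\exp\Big(1-c_\nu\Big(\frac{r^{2+\nu}}t\Big)^{\frac1{1+\nu}}\Big).
\end{equation}
\end{Theorem}

\begin{Remark}
Combined with Theorem \ref{t:prod}, these are estimates of the form given in \cite[Theorems 3.5 and 3.6]{BO} for large ratios and under the stability condition. We do not decide whether that condition holds; the proof avoids it. We also do not identify an exact exponent between $\nu_-$ and $\nu_+$.
\end{Remark}

\section{Proofs}

\subsection{Multi-scale homogenization with arbitrary ratios}

\subsubsection{The lower bound in Theorem \ref{t:main}}\label{s:low}

Let $W$ be a H\"older periodic potential and $F$ a subspace. The periodic function $\bar W(x)=\sup_{h\in F}W(x+h)$ is invariant under translations in $F$. Hence $\av{e^{-2\bar W}l\cdot\nabla f}=0$ for $l\in F$ and periodic $f$, so $l\cdot D(\bar W)l=|l|^2$. Since $0\le\bar W-W\le\Osc_FW$, \eqref{comp} gives
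\begin{equation}\label{low}
l\cdot D(W)l\ge e^{-2\Osc_FW}|l|^2,\qquad l\in F.
\end{equation}
The lower bound in \eqref{main} follows from the min-max principle.

\subsubsection{The invariant measure at each scale}

Fix $n$. Let $x$ be a random point of $\R^d/R_n\Z^d$ with density proportional to $e^{-2V_0^n}$. For $0\le k\le n$ let $X_k=x/R_k\in\T^d$, and let $p_k$ be the density of $X_k$. Since $X_{k-1}=r_kX_k$, the $\sigma$-fields $\sigma(X_k)$ increase with $k$. Set
\[
\tilde p_0=1,\qquad \tilde p_k(z)=p_{k-1}(r_kz)\quad(k\ge1),\qquad g_k=p_k/\tilde p_k .
\]
The product of the $g_k(x/R_k)$ telescopes to $p_n(x/R_n)$. Therefore
\begin{equation}\label{tele}
-2V_0^n(x)=\ln\av{e^{-2V_0^n}}+\sum_{k=0}^n\ln g_k(x/R_k).
\end{equation}

\begin{Lemma}\label{l:g}
We have $[\ln g_k]_\alpha+\|\ln g_k\|_\infty\le C$. Moreover there is $\beta=\beta(d,\alpha,K)>0$ such that $p_k$ and $\tilde p_k$ give mass at least $c\epsilon^{2\beta}$ to every cube of side $2\epsilon\le1$.
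\end{Lemma}

\begin{proof}
Let $h_k(z)$ be the average of $e^{-2V_{k+1}^n(R_k(z+a))}$ over $a\in\{0,\dots,R_n/R_k-1\}^d$, with $h_n=1$. Then
\[
p_k(z)=e^{-2V_0^k(R_kz)}h_k(z)\big/\av{e^{-2V_0^n}} .
\]
Thus $g_0$ is proportional to $e^{-2U_0}h_0$, and $g_k(z)=e^{-2U_k(z)}h_k(z)/h_{k-1}(r_kz)$ for $k\ge1$. By \eqref{slow}, $[\ln h_{k-1}]_\alpha\le2K_1r_k^{-\alpha}$. It follows that $[\ln g_k]_\alpha\le6K_1$. Since $\int g_k\tilde p_k=\int\tilde p_k=1$, the function $\ln g_k$ vanishes somewhere, and so $|\ln g_k|\le C$.

Let $m=\lceil\log_2(1/\epsilon)\rceil$. If $k<m$, then $p_k\ge e^{-Cm}$. Otherwise $p_k(z)\ge e^{-Cm}p_{k-m}(Nz)$ with $N=R_k/R_{k-m}\ge1/\epsilon$. A cube of side $2\epsilon$ contains a cube whose side is a multiple of $1/N$ and is at least $\epsilon$. On this cube $p_{k-m}(N\cdot)$ has mean $1$. In both cases the mass is at least $e^{-Cm}\epsilon^d$. Finally, $\tilde p_k\ge cp_k$.
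\end{proof}

\begin{Lemma}\label{l:conc}
Let $\phi_0,\dots,\phi_n\in C^\alpha(\T^d)$ be real valued and $S=\sum_k\phi_k(X_k)$. Then
\[
\E[e^{-2S}]\le\exp\Big(-2\E[S]+C_1\sum_k[\phi_k]_\alpha^2\Big).
\]
\end{Lemma}

\begin{proof}
For $k\le j$ let $P_{k,j}\phi(z)=\E[\phi(X_j)\mid X_k=z]$. With $N=R_j/R_k\ge2^{j-k}$,
\[
P_{k,j}\phi(z)=\sum_{a\in\{0,\dots,N-1\}^d}w_a(z)\,\phi\Big(\frac{z+a}N\Big),\qquad
w_a(z)=N^{-d}\prod_{i=k+1}^jg_i\Big(\frac{R_k(z+a)}{R_i}\Big).
\]
The weights sum to $1$, and Lemma \ref{l:g} gives $[\ln w_a]_\alpha\le C'$, with $C'=C'(d,\alpha,K)$. So the total variation distance between $(w_a(z))_a$ and $(w_a(z'))_a$ is at most $1-e^{-C'|z-z'|^\alpha}$. By periodicity it suffices to consider $|z-z'|\le\sqrt d$. With $2\delta=e^{-C'\sqrt d}$ we obtain
\begin{align*}
[P_{k,j}\phi]_\alpha&\le N^{-\alpha}[\phi]_\alpha+C'\Osc\phi,\\
\Osc P_{k,j}\phi&\le\sqrt d\,N^{-\alpha}[\phi]_\alpha+(1-2\delta)\Osc\phi .
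\end{align*}
Consequently, for the seminorm $\Osc\phi+(\delta/C')[\phi]_\alpha$, the operators $P_{k,j}$ are uniformly bounded, and have norm at most $1-\delta$ as soon as $j-k\ge C$. Since $P_{k,j}=P_{k,i}P_{i,j}$ for $k\le i\le j$, there is $\theta=\theta(d,\alpha,K)<1$ such that
\[
\Osc P_{k,j}\phi\le C\theta^{j-k}[\phi]_\alpha .
\]
Let $H_k=\sum_{j\ge k}P_{k,j}\phi_j$. The $k$-th increment of the martingale $\E[S\mid X_k]$ is $H_k(X_k)-\E[H_k(X_k)\mid X_{k-1}]$, with trivial conditioning for $k=0$. Hoeffding's lemma, applied to each increment, gives
\[
\E[e^{-2(S-\E[S])}]\le\exp\Big(\frac12\sum_k(\Osc H_k)^2\Big).
\]
By Young's convolution inequality, $\sum_k(\Osc H_k)^2\le C\sum_k[\phi_k]_\alpha^2$.
\end{proof}

\subsubsection{The upper bound in Theorem \ref{t:main}}

For $\xi\in\Z^d$ let $\hat p_k(\xi)=\E[e^{-2\pi i\xi\cdot X_k}]$ and
\[
\mathcal I(\xi)=\sum_{k=0}^n|\hat p_k(\xi)|^2 .
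\]
We first show that $\mathcal I(\xi)$ controls the diffusivity in the direction $\xi$.

\begin{Lemma}\label{l:dir}
For $\xi\in\Z^d\setminus\{0\}$,
\[
\xi\cdot D(V_0^n)\xi\le|\xi|^2\exp\big(-c|\xi|^{-2\alpha}\mathcal I(\xi)\big).
\]
\end{Lemma}

\begin{proof}
For $t>0$ let $\phi_k(z)=t\operatorname{Re}\big(\hat p_k(\xi)e^{2\pi i\xi\cdot z}\big)$. Then
\[
\E[\phi_k(X_k)]=t|\hat p_k(\xi)|^2,\qquad[\phi_k]_\alpha\le2\pi t|\xi|^\alpha|\hat p_k(\xi)| .
\]
The sum $S=\sum_k\phi_k(x/R_k)$ has the form $s(\xi\cdot x)$, where $s$ is an $R_n$-periodic function on $\R$ with mean zero. Let $w=e^{-s}/\av{e^{-s}}$. By Jensen's inequality, $w\le e^{-s}$.

Since $\av w=1$ and $\xi\in\Z^d$, the function $f(x)=\int_0^{\xi\cdot x}(1-w(u))\,du$ is $R_n$-periodic. It satisfies $\xi-\nabla f=w(\xi\cdot x)\,\xi$. By \eqref{defD} and Lemma \ref{l:conc},
\[
\xi\cdot D(V_0^n)\xi\le|\xi|^2\,\E[e^{-2S}]\le|\xi|^2\exp\big((-2t+4\pi^2C_1t^2|\xi|^{2\alpha})\,\mathcal I(\xi)\big).
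\]
Take $t=(4\pi^2C_1|\xi|^{2\alpha})^{-1}$.
\end{proof}

Next we show that smallness of $\mathcal I$ outside $F^\perp$ forces approximate invariance along $F$. A maximum over the empty set is taken to be zero.

\begin{Lemma}\label{l:inv}
For every subspace $F$ and every integer $N\ge1$,
\[
\frac{\Osc_FV_0^n}{n+1}\le C_2\Big(N^{-\alpha/4}+N^\beta\max_{\xi\notin F^\perp,\ |\xi|_\infty\le N}\Big(\frac{\mathcal I(\xi)}{n+1}\Big)^{1/2}\Big).
\]
\end{Lemma}

\begin{proof}
Let $\Phi(y)=\prod_{i=1}^d\cos^{2N}(\pi y_i)$. Its Fourier coefficients are nonnegative, sum to $1$, and vanish for $|\xi|_\infty>N$. On $[-\frac12,\frac12]^d$ we have $\Phi(y)\le e^{-\pi^2N|y|^2}$, and $\Phi(y)\ge c$ for $|y|_\infty\le N^{-1/2}/4$. By Lemma \ref{l:g},
\begin{equation}\label{mass}
\Phi*p_k\ge cN^{-\beta},\qquad\Phi*\tilde p_k\ge cN^{-\beta}.
\end{equation}
Recall that $p_k=g_k\tilde p_k$ and $[g_k]_\alpha\le C$. Splitting the convolution at $|y|=N^{-1/4}$ and using \eqref{mass}, we get
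\[
|\Phi*p_k-g_k\,\Phi*\tilde p_k|\le CN^{-\alpha/4}\,\Phi*\tilde p_k+Ce^{-\sqrt N}\le CN^{-\alpha/4}\,\Phi*\tilde p_k .
\]
Both $g_k$ and $(\Phi*p_k)/(\Phi*\tilde p_k)$ take values in $[\min g_k,\max g_k]\subset[c,C]$. Therefore
\begin{equation}\label{lng}
\big|\ln g_k-\ln(\Phi*p_k)+\ln(\Phi*\tilde p_k)\big|\le CN^{-\alpha/4}.
\end{equation}

For $k\ge1$, the Fourier coefficient of $\tilde p_k$ at $\xi$ equals $\hat p_k(\xi)$ if $\xi\in r_k\Z^d$, and is zero otherwise. So its modulus is at most $|\hat p_k(\xi)|$, and this also holds for $k=0$. The modes $\xi\in F^\perp$ do not contribute to $\Osc_F$. Hence both $\Osc_F(\Phi*p_k)$ and $\Osc_F(\Phi*\tilde p_k)$ are at most $2\sum_{\xi\notin F^\perp}\hat\Phi(\xi)|\hat p_k(\xi)|$. With \eqref{mass} and \eqref{lng} this gives
\[
\Osc_F\ln g_k\le CN^{-\alpha/4}+CN^\beta\sum_{\xi\notin F^\perp}\hat\Phi(\xi)|\hat p_k(\xi)| .
\]
Sum over $k$, and use \eqref{tele} and $\sum_k|\hat p_k(\xi)|\le((n+1)\mathcal I(\xi))^{1/2}$.
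\end{proof}

We can now prove the upper bound in \eqref{main}. Let $\omega=\Omega_j(n)/(n+1)\le K_0$. We may assume $\omega>0$. Set
\[
N=\lceil(4C_2/\omega)^{4/\alpha}\rceil,\qquad\delta=\frac{\omega N^{-\beta}}{4C_2},
\]
and let $E$ be the span of
\[
\Xi=\{\xi\in\Z^d:\ 0<|\xi|_\infty\le N,\ \ \mathcal I(\xi)\ge(n+1)\delta^2\}.
\]
Lemma \ref{l:inv} with $F=E^\perp$ gives $\Osc_FV_0^n\le\Omega_j(n)/2$. So $F$ contains no subspace of dimension $j$, which means that $\dim E\ge d-j+1$.

Choose a basis $(\xi_i)$ of $E$ in $\Xi$. Its Gram matrix has integer entries, hence determinant at least $1$, and its eigenvalues are at most $d^2N^2$. Every unit vector of $E$ can therefore be written as $\sum t_i\xi_i$ with $\sum t_i^2\le(dN)^{2(d-1)}$. The min-max principle, the Cauchy--Schwarz inequality and Lemma \ref{l:dir} give
\[
\lambda_j\big(D(V_0^n)\big)\le CN^{2d}e^{-cN^{-2\alpha}\delta^2(n+1)}\le C\omega^{-q_0}e^{-c\omega^{q_0}(n+1)}
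\]
for some $q_0=q_0(d,\alpha,K)$.

It remains to remove the prefactor. Let $s=\omega/(1+\sqrt dK)\le1$. Since $\lambda_j\le1$, we have $\lambda_j\le\lambda_j^s$. The quantity $(C\omega^{-q_0})^s$ is bounded uniformly in $\omega$. This proves \eqref{main} with $q=q_0+1$.\qed

\subsubsection{The criterion in Fourier variables: Corollaries \ref{c:iff}, \ref{c:nonres} and Theorem \ref{t:ss}}\label{s:var}

For a continuous periodic $W$, let $\Pi_FW$ be the average of its translates over the closure of the image of $F$ in the torus. The operator $\Pi_F$ keeps exactly the Fourier modes in $F^\perp$, and does not increase $[\,\cdot\,]_\alpha$. Writing $W^F=W-\Pi_FW$, we have
\begin{equation}\label{WF}
\|W^F\|_\infty\le\Osc_FW\le2\|W^F\|_\infty,\qquad\av{(W^F)^2}=\Var_FW .
\end{equation}
For a $1$-periodic $W$, let $\mathcal L_NW(z)$ be the average of $W((z+a)/N)$ over $a\in\{0,\dots,N-1\}^d$. Then $\widehat{\mathcal L_NW}(\xi)=\hat W(N\xi)$ and $[\mathcal L_NW]_\alpha\le N^{-\alpha}[W]_\alpha$. Define
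\[
T_k=\sum_{i=k}^n\mathcal L_{R_i/R_k}U_i,\qquad W_0=T_0,\qquad W_k=T_k-(\mathcal L_{r_k}T_k)(r_k\,\cdot)\quad(1\le k\le n).
\]
Since $T_k=U_k+\mathcal L_{r_{k+1}}T_{k+1}$ for $k<n$, and $T_n=U_n$,
\[
V_0^n(x)=\sum_{k=0}^nW_k(x/R_k),\qquad[W_k]_\alpha\le2K_1 .
\]
For $k\ge1$, $\hat W_k$ vanishes on $r_k\Z^d$. So the functions $W_k^F(x/R_k)$ have disjoint spectra, and
\begin{equation}\label{orth}
\Var_FV_0^n=\sum_{k=0}^n\|W_k^F\|_2^2 .
\end{equation}
Each $W_k^F$ has mean zero and a bounded H\"older seminorm. Its modulus exceeds half its maximum on a ball of radius $c\|W_k^F\|_\infty^{1/\alpha}$, whence
\begin{equation}\label{interp}
\|W_k^F\|_\infty\le C\|W_k^F\|_2^{2\alpha/(2\alpha+d)} .
\end{equation}

\begin{Lemma}\label{l:var}
For every subspace $F$,
\[
c\Var_FV_0^n-C\le\Osc_FV_0^n\le C(n+1)\Big(\frac{\Var_FV_0^n}{n+1}\Big)^{\alpha/(2\alpha+d)} .
\]
\end{Lemma}

\begin{proof}
The upper bound follows from \eqref{WF}, \eqref{orth}, \eqref{interp} and concavity.

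For the lower bound let $Z_a^b(x)=\sum_{k=a}^bW_k^F(x/R_k)$, and let $a\le m<b$. The function $Z_a^m$ is $R_m$-periodic, while $Z_{m+1}^b$ varies by at most $C$ on any cube of side $R_m$. Maximize $Z_a^m$ in such a cube around a maximum point of $Z_{m+1}^b$, and do the same for the minima. This gives
\[
\Osc Z_a^b\ge\Osc Z_a^m+\Osc Z_{m+1}^b-C_3 .
\]
Divide $\{0,\dots,n\}$ into consecutive blocks, closing a block as soon as the sum of $\|W_k^F\|_2^2$ over it reaches $(C_3+1)^2$. Let $J$ be the number of closed blocks. By \eqref{orth}, $\Var_FV_0^n\le C(J+1)$.

For a closed block $\{a,\dots,b\}$, the function $Z_a^b$ has mean zero and mean square at least $(C_3+1)^2$. So its oscillation is at least $C_3+1$. Hence $\Osc Z_0^n\ge J(C_3+1)-JC_3=J$. Finally $\Osc Z_0^n\le2\Osc_FV_0^n$ by \eqref{WF}.
\end{proof}

Corollary \ref{c:iff} follows from Theorem \ref{t:main} and Lemma \ref{l:var}.

\begin{proof}[Proof of Corollary \ref{c:nonres}]
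The functions $\mathcal L_{r_k}U_k$ are constant, so $W_k-U_k$ is constant for every $k$. By \eqref{low}, $\Osc_FU_k$ is bounded below uniformly in $k$ and in the line $F$. By \eqref{WF} and \eqref{interp}, so is $\|W_k^F\|_2$. Then \eqref{orth} gives $\liminf\Sigma_1(n)/n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ss}]
Adding a constant, we may assume $\av U=0$. Then $\|\mathcal L_{\rho^i}U\|_\infty\le C\rho^{-i\alpha}$. Hence, for $1\le k\le n$,
\[
\|W_k-W\|_\infty\le C\rho^{-\alpha(n-k)},
\]
where $W$ is the continuous function whose Fourier coefficients are $c_\rho(\xi)$ outside $\rho\Z^d$ and zero on $\rho\Z^d$. Since $W$ is invariant along $E_\rho^\perp$, we get $\Osc_{E_\rho^\perp}V_0^n\le C$. By \eqref{low}, the $d-\dim E_\rho$ largest eigenvalues are bounded below.

Fix a basis $(\xi_i)$ of $E_\rho$ with $c_0=\min_i|c_\rho(\xi_i)|>0$. If $\dim F>d-\dim E_\rho$, some $\xi_i$ lies outside $F^\perp$. Then $\|W_k^F\|_2\ge c_0-C\rho^{-\alpha(n-k)}$ for $1\le k\le n$. By \eqref{orth}, $\liminf\Sigma_j(n)/n>0$ for all $j>d-\dim E_\rho$, and Corollary \ref{c:iff} applies.
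\end{proof}

\subsubsection{The two-scale estimate: Proposition \ref{p:two}}

In this proof constants depend on $d$, $\eta_0$ and the bound for $\Osc U$. Let
\[
b=e^{-2U}/\av{e^{-2U}},\qquad w=e^{-2T}/\av{e^{-2T}},\qquad A=D(U).
\]
Then $cI_d\le A\le I_d$, and $w(x)/w(y)=e^{O(\eta)}$ for $|x-y|\le3\sqrt d$. In particular $\av{bw}=e^{O(\eta)}$. It is therefore enough to show that
\begin{equation}\label{goal}
\inf_f\av{bw|l-\nabla f|^2}=e^{O(\eta)}\mathcal E,\qquad\text{where }\mathcal E=l\cdot D(U,T)l .
\end{equation}

\paragraph{Correctors.}
Let $\chi_i\in H^1(\T^d)$ be the mean-zero minimizer in \eqref{defD} for $W=U$ and $l=e_i$. Let $\Theta$ be the matrix with columns $e_i-\nabla\chi_i$. Then $\av{b\,{}^t\Theta\Theta}=\av{b\Theta}=A$, and the columns $J_i$ of $b\Theta-A$ are divergence free with mean zero. Thus $J_i=\dv\sigma_i$ (divergence of the rows), where $\sigma_i$ is the skew-symmetric matrix
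\[
(\sigma_i)_{jk}=\partial_k\Delta^{-1}(J_i)_j-\partial_j\Delta^{-1}(J_i)_k .
\]
The norms of $\chi_i$, $\Theta$ and $\sigma_i$ in $L^2(\T^d)$ are at most $C$.

\paragraph{Translations.}
Let $G=l-\nabla f_0$, where $f_0$ is the minimizer defining $\mathcal E$, and let $Y=wAG$. Then $\dv Y=0$ and
\[
\mathcal E=\av{w\,G\cdot AG}=\av{w^{-1}Y\cdot A^{-1}Y}=\av Y\cdot l .
\]
A subscript $h$ denotes translation by $h$, with $|h|\le3\sqrt d$. The field $G_h-G$ is the gradient of a periodic function, so it is orthogonal to both $Y$ and $Y_h$. Hence
\[
\av{w(G_h-G)\cdot A(G_h-G)}=\av{(w-w_h)AG_h\cdot(G_h-G)} .
\]
Since $|w-w_h|\le C\eta w$ and $Y_h-Y=wA(G_h-G)+(w_h-w)AG_h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{transl}
\av{w|G_h-G|^2}+\av{w^{-1}|Y_h-Y|^2}\le C\eta^2\mathcal E .
\end{equation}
The corresponding bound in \cite{BO} is of order $\eta$ rather than $\eta^2$.

Let $Q$ range over the $R^d$ unit cells of a period. Let $Q^*$ be the concentric cube of side $3$, $w_Q$ the value of $w$ at the center, and $G_Q$, $Y_Q$ the means over $Q$. Let $\tilde G$, $\tilde Y$ be the convolutions of $G$, $Y$ with a fixed smooth probability density supported in the unit ball. Set
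\[
e_Q=\|G-G_Q\|_{L^2(Q^*)},\qquad e_Q'=\|Y-Y_Q\|_{L^2(Q^*)} .
\]
On $Q$ we have $|\tilde G-G_Q|+|\nabla\tilde G|\le Ce_Q$ and $|\tilde Y-Y_Q|+|\nabla\tilde Y|\le Ce_Q'$. By Jensen's inequality and \eqref{transl},
\begin{equation}\label{cells}
R^{-d}\sum_Q\big(w_Q\,e_Q^2+w_Q^{-1}(e_Q')^2\big)\le C\eta^2\mathcal E .
\end{equation}

\paragraph{Upper bound.}
The field
\[
\Gamma=\tilde G-\nabla\Big(\sum_i\chi_i\tilde G_i\Big)=\Theta\tilde G-\sum_i\chi_i\nabla\tilde G_i
\]
has the form $l-\nabla f$ with $f$ periodic. On each cell,
\[
\|\Gamma-\Theta G_Q\|_{L^2(Q)}\le Ce_Q,\qquad\int_Qb|\Theta G_Q|^2=G_Q\cdot AG_Q\le\int_QG\cdot AG .
\]
Sum over $Q$ with the weights $w_Q$. Minkowski's inequality and \eqref{cells} give $\av{bw|\Gamma|^2}\le e^{C\eta}\mathcal E$.

\paragraph{Lower bound.}
Let $u=A^{-1}\tilde Y$ and
\[
P=\tilde Y+\dv\Big(\sum_iu_i\sigma_i\Big)=b\Theta u+\sum_i\sigma_i\nabla u_i .
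\]
Since the $\sigma_i$ are skew-symmetric, $\dv P=0$. Also $\av P=\av Y$. On each cell,
\[
\|P-b\Theta A^{-1}Y_Q\|_{L^2(Q)}\le Ce_Q',\qquad\int_Qb^{-1}|b\Theta A^{-1}Y_Q|^2\le\int_QY\cdot A^{-1}Y .
\]
Summing with the weights $w_Q^{-1}$ gives $\av{|P|^2/(bw)}\le e^{C\eta}\mathcal E$. For every periodic $f$ we then have
\[
\mathcal E^2=\av{P\cdot(l-\nabla f)}^2\le e^{C\eta}\mathcal E\,\av{bw|l-\nabla f|^2} .
\]
This proves \eqref{goal}.\qed

\subsubsection{The product bounds and their optimality: Theorem \ref{t:prod}}

Apply Proposition \ref{p:two} with $U=U_{k-1}$ and $T=V_k^n(R_{k-1}\,\cdot)$. By \eqref{slow} we may take $\eta=K_1r_k^{-\alpha}$. The definition of $D(U,T)$ gives $\lambda_d(D(U))D(T)\le D(U,T)\le\lambda_1(D(U))D(T)$. Hence
\[
e^{-Cr_k^{-\alpha}}\lambda_d\big(D(U_{k-1})\big)D(V_k^n)\le D(V_{k-1}^n)\le e^{Cr_k^{-\alpha}}\lambda_1\big(D(U_{k-1})\big)D(V_k^n).
\]
Descending induction on $k$ proves \eqref{prod}.

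For optimality it is enough to treat $d=1$, since $D\big(\sum_iu(x_i)\big)=D(u)I_d$. In dimension one, $D(u)^{-1}=\av{e^{2u}}\av{e^{-2u}}$. The function $\psi(a)=\ln D(a\cos2\pi x)$ is smooth, and $\psi'(1)<0$. Take $r_k=\rho$ and, up to an additive constant, $U_k=u$ with
\[
u(x)=\cos2\pi x+\delta\cos2\pi\rho x,\qquad\delta=\pm M\rho^{-\alpha},\qquad|\delta|\le\tfrac12 .
\]
Then $[u]_\alpha\le2\pi(1+M)$. The constants implied by $O(\cdot)$ below are absolute.

Expanding in $\delta$ and integrating the linear term by parts gives $\ln D(u)=\psi(1)+O(\delta^2+1/\rho)$. On the other hand, $V_0^n$ differs from $(1+\delta)\sum_{k=0}^n\cos(2\pi x/\rho^k)$ by a function of oscillation at most $2$. Apply \eqref{prod} with $\alpha=1$ to this last sum, and use \eqref{comp}. We obtain $\ln D(V_0^n)=n\psi(1+\delta)+O(1+n/\rho)$. Therefore
\[
\ln\frac{D(V_0^n)}{D(u)^{n+1}}=n\psi'(1)\delta+O(1+n/\rho+n\delta^2).
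\]
Fix $M$ large. For $\rho$ large and then $n$ large, the right side exceeds $n\rho^{-\alpha}$ in absolute value, and its sign is that of $-\delta$.\qed

\subsection{Sub-diffusive behavior with infinitely many scales}\label{s:diff}

We use the following known facts.

First, let $W$ be an $R$-periodic H\"older potential. The mean-zero minimizer $\chi_l$ in \eqref{defD} is $C^1$ by Schauder theory, and
\begin{equation}\label{chi}
\|\chi_l\|_\infty\le C_dR\,e^{C_d\Osc W}|l| ,
\end{equation}
with $C_d$ depending only on $d$. This is \cite[Lemma 4.4]{BO}, a consequence of Stampacchia's estimates \cite{St}.

Second, by \eqref{slow}, $V$ has oscillation at most $C$ on every ball of radius $2$. So the local estimates of De Giorgi, Nash and Moser \cite{Mo} hold on unit balls with uniform constants. The diffusion can be started from every point, and it has a continuous transition density $\mathsf p_t$ with respect to $\mu$. Moreover
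\begin{equation}\label{moser}
\mathsf p_2(x,x)\le\frac C{\mu(B(x,1))},\qquad v(x)^2\le\frac C{\mu(B(x,1))}\int_{B(x,1)}v^2d\mu ,
\end{equation}
for every continuous $v\ge0$ with $\dv(e^{-2V}\nabla v)\ge0$ in $B(x,1)$.

We also need a volume bound. Separating the scales with $R_k\le r$ from the others, \eqref{slow} gives, for $m\ge0$ and $r\ge R_m$,
\begin{equation}\label{oscB}
\Osc_{B(x,r)}V_{m+1}^\infty\le K_0\frac{\ln(r/R_m)}{\ln\rho_{\min}}+C .
\end{equation}
Taking $m=0$, we find
\begin{equation}\label{vol}
\mu(B(x,r))\le r^C\mu(B(x,1)),\qquad r\ge2 .
\end{equation}

\subsubsection{Energy inequalities for harmonic coordinates}

Fix $n$ and let $a=e^{-2V_0^n}$. Let $\Psi_l(y)=l\cdot y-\chi_l(y)$, where $\chi_l$ is the minimizer for $V_0^n$, and let $\Psi=(\Psi_{e_1},\dots,\Psi_{e_d})$. We write $|\nabla\Psi|^2=\sum_i|\nabla\Psi_{e_i}|^2$.

\begin{Lemma}\label{l:form}
The constants $C_0$ and $\kappa_d$ in \eqref{ell} can be chosen so that $\ell_n\ge3\sqrt dR_n$, $|\Psi(y)-y|\le\ell_n/2$, and the following hold.
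\begin{enumerate}
\item[(a)] For every cube $Q$ of side $R_n$, $\int_Q|\nabla\Psi|^2d\mu\le C_4\Lambda_n\mu(Q)$.
\item[(b)] For every compactly supported $f\in H^1(\R^d)$,
\[
\int f^2|\nabla\Psi|^2d\mu\le C_4\Lambda_n\int f^2d\mu+\ell_n^2\int|\nabla f|^2d\mu .
\]
\item[(c)] For $r\ge\ell_n$ and $f\in H_0^1(B(x,r))$, $\ \Lambda_n\int f^2a\le Cr^2\int|\nabla f|^2a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The bound on $\Psi(y)-y$ follows from \eqref{chi} and $\Osc V_0^n\le K_0(n+1)$. Let $Q$ be a cube of side $R_n$, and $Q^*$ the concentric cube of side $3R_n$. By periodicity,
\begin{equation}\label{energy}
\int_Q|\nabla\Psi_l|^2a=l\cdot D(V_0^n)l\int_Qa .
\end{equation}
The factor $e^{-2V_{n+1}^\infty}$ varies by a bounded ratio on $Q^*$, by \eqref{slow}. This proves (a).

Test the equation $\dv(a\nabla\Psi_l)=0$ against $g^2(\Psi_l-\Psi_l(x))$, where $g\in H^1$ has compact support and $x\in\R^d$. We get Caccioppoli's inequality
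\begin{equation}\label{cacc}
\int g^2|\nabla\Psi_l|^2a\le4\sup_{\operatorname{supp}g}|\Psi_l-\Psi_l(x)|^2\int|\nabla g|^2a .
\end{equation}
Let $\bar f$ be the mean of $f$ over $Q^*$ for the weight $a$. Poincar\'e's inequality gives
\[
\int_{Q^*}(f-\bar f)^2a\le CR_n^2e^{2K_0(n+1)}\int_{Q^*}|\nabla f|^2a .
\]
Apply \eqref{cacc} to $g=\zeta(f-\bar f)$, where $\zeta$ equals $1$ on $Q$, is supported in $Q^*$, and satisfies $|\nabla\zeta|\le C/R_n$. Using \eqref{chi}, we obtain for a suitable $\kappa_d$
\begin{equation}\label{cube}
\int_Q(f-\bar f)^2(1+|\nabla\Psi|^2)\,a\le CR_n^2e^{2\kappa_dK_0(n+1)}\int_{Q^*}|\nabla f|^2a .
\end{equation}
By \eqref{energy} and Jensen's inequality, $\bar f^2\int_Q|\nabla\Psi|^2a\le d\Lambda_n\int_{Q^*}f^2a$. Now use $f^2\le2\bar f^2+2(f-\bar f)^2$, multiply by the value of $e^{-2V_{n+1}^\infty}$ at the center of $Q$, and sum over a tiling of $\R^d$. This gives (b) if $C_0$ is large enough.

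For (c), let $l$ be a unit eigenvector of $D(V_0^n)$ for $\Lambda_n$. By \eqref{energy} and $\Lambda_n\le1$,
\begin{align*}
\Lambda_n\int_Qf^2a&\le2\int_Q\bar f^2|\nabla\Psi_l|^2a+2\int_Q(f-\bar f)^2a\\
&\le4\int_Qf^2|\nabla\Psi_l|^2a+4\int_Q(f-\bar f)^2(1+|\nabla\Psi|^2)\,a .
\end{align*}
Sum over a tiling. The first term is at most $C(r+\ell_n)^2\int|\nabla f|^2a$ by \eqref{cacc} with $g=f$. The second is at most $C\ell_n^2\int|\nabla f|^2a$ by \eqref{cube}.
\end{proof}

\subsubsection{Pointwise exit times: Theorem \ref{t:exit}}

\begin{Lemma}\label{l:lap}
The constant $M_0$ in \eqref{ell} can be chosen so that, for all $x$, $n$ and $s\ge L_n$,
\[
\E_x\Big[\exp\Big(-C\Lambda_n\frac{\ln^2s}{s^2}\,\tau(x,s)\Big)\Big]\le e^{-1}.
\]
\end{Lemma}

\begin{proof}
Take $M_0\ge10$, and write $s=M_0\ell\ln\ell$ with $\ell\ge\ell_n\ge3$. Set
\[
\theta=\frac1{2\ell},\qquad\gamma=2C_4\theta^2\Lambda_n,\qquad\varepsilon=e^{-\theta(s-2\ell)}=e\,\ell^{-M_0/2}.
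\]
The function $v(y)=\E_y[e^{-\gamma\tau(x,s)}]$ takes values in $[0,1]$. It is a continuous weak solution of $\frac12\dv(e^{-2V}\nabla v)=\gamma e^{-2V}v$ in $B=B(x,s)$. Let
\[
\phi=\big(e^{-\theta|\Psi-\Psi(x)|}-\varepsilon\big)_+ .
\]
Since $|\Psi(y)-y|\le\ell/2$, the Lipschitz function $\phi$ has compact support in $B$, and $\phi\ge e^{-1}-\varepsilon\ge1/4$ on $B(x,1)$. Moreover $|\nabla\phi|\le\theta(\phi+\varepsilon)|\nabla\Psi|$. Testing the equation against $\phi^2v$ gives
\begin{align*}
\frac12\int|\nabla(\phi v)|^2d\mu+\gamma\int(\phi v)^2d\mu&=\frac12\int v^2|\nabla\phi|^2d\mu\\
&\le\theta^2\int(\phi v)^2|\nabla\Psi|^2d\mu+\theta^2\varepsilon^2\int_B|\nabla\Psi|^2d\mu .
\end{align*}
By Lemma \ref{l:form}(b), the first term on the last line is at most
\[
\frac\gamma2\int(\phi v)^2d\mu+\frac14\int|\nabla(\phi v)|^2d\mu .
\]
By Lemma \ref{l:form}(a), the second is at most $\frac\gamma2\varepsilon^2\mu(B(x,2s))$. Hence $\int(\phi v)^2d\mu\le\varepsilon^2\mu(B(x,2s))$. With \eqref{moser} and \eqref{vol},
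\[
v(x)^2\le C\ell^{-M_0}(2M_0\ell\ln\ell)^C ,
\]
where $C$ does not depend on $M_0$. For $M_0$ large this is at most $e^{-2}$, for all $\ell\ge3$. Finally $\gamma\le C\Lambda_ns^{-2}\ln^2s$.
\end{proof}

Since $1-e^{-u}\le u$, Lemma \ref{l:lap} with $s=r$ and $n=n(r)$ gives the lower bound in \eqref{exit}.

For the upper bound let $B=B(x,r)$ with $r\ge2$, and let
\[
\gamma_B=\inf_{f\in H_0^1(B)}\frac{\int|\nabla f|^2d\mu}{2\int f^2d\mu}.
\]
For $t\ge1$, the Markov property at time $1$, the spectral theorem, \eqref{moser} and \eqref{vol} give
\[
\P_x[\tau(x,r)>t]\le\mathsf p_2(x,x)^{1/2}\,e^{-\gamma_B(t-1)}\mu(B)^{1/2}\le r^Ce^{-\gamma_B(t-1)} .
\]
Integrating the minimum of this bound and $1$, we get
\begin{equation}\label{eig}
\E_x[\tau(x,r)]\le1+C\gamma_B^{-1}\ln r .
\end{equation}
For $r\ge L_0$ and $n=n(r)$, Lemma \ref{l:form}(c) and \eqref{oscB} give
\[
\gamma_B\ge c\Lambda_nr^{-2}(r/R_n)^{-2K_0/\ln\rho_{\min}} .
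\]
This proves \eqref{exit}.

If $\rho_{\max}<\infty$, the inequalities $L_n\le r<L_{n+1}$ imply
\begin{equation}\label{nr}
\ln r=\ln R_n+\kappa_dK_0\,n+o(n),\qquad n=n(r).
\end{equation}
We also have $n\ln\rho_{\min}\le\ln R_n\le n\ln\rho_{\max}$ and $\lambda^--o(1)\le n^{-1}\ln\Lambda_n\le\lambda^++o(1)$. Inserting these in \eqref{exit} gives the exponents $\nu_\pm$.\qed

\subsubsection{The criterion for sub-diffusivity and the tail: Theorem \ref{t:sub}}

The implication (i)$\Rightarrow$(ii) is Corollary \ref{c:iff}, (ii)$\Rightarrow$(iii) is Theorem \ref{t:exit}, and (iii)$\Rightarrow$(iv) is obvious.

Assume (iv). Let $B=B(x,R_n)$ with $n\ge1$, and let $F$ be a line through the origin. By \eqref{slow}, $V$ has oscillation at most $\Osc_FV_0^n+C$ on every chord of $B$ parallel to $F$. Apply the one-dimensional Poincar\'e inequality on these chords, and optimize over $F$. This gives $\gamma_B\ge cR_n^{-2}e^{-2\Omega_1(n)}$. By \eqref{eig},
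\[
\E_x[\tau(x,R_n)]\le CR_n^2e^{2\Omega_1(n)}\ln R_n .
\]
Since $\ln R_n\ge n\ln2$, (i) follows.

It remains to prove \eqref{tail}. Let $0<\nu<\nu_-$. By \eqref{nr}, $\Lambda_{n(s)}s^\nu\ln^2s$ is bounded for $s\ge L_0$. So Lemma \ref{l:lap} gives a constant $C_\nu$ such that
\[
\E_y\big[\exp\big(-C_\nu s^{-2-\nu}\tau(y,s)\big)\big]\le e^{-1},\qquad y\in\R^d,\quad s\ge L_0 .
\]
We now chain exit times as in \cite{BB,BO}. To leave $B(x,r)$, the process must exit at least $\lfloor r/s\rfloor$ successive balls of radius $s$, each centered at the previous exit point. By the strong Markov property and Markov's inequality,
\[
\P_x[\tau(x,r)\le t]\le\exp\big(1+C_\nu\,t\,s^{-2-\nu}-r/s\big).
\]
For $t\ge r$ choose $s=M(t/r)^{1/(1+\nu)}$ with $M=\max(L_0,2C_\nu)$. Then $s\ge L_0$ and $C_\nu ts^{-2-\nu}\le r/(2s)$. Since $r/s=M^{-1}(r^{2+\nu}/t)^{1/(1+\nu)}$, we obtain \eqref{tail} with $c_\nu=1/(2M)$.\qed

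\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{AB} G. Allaire and M. Briane, Multiscale convergence and reiterated homogenisation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 126 (1996).

\bibitem{AnB} S. Andres and M. T. Barlow, Energy inequalities for cutoff functions and some applications, \emph{J. Reine Angew. Math.} 699 (2015).

\bibitem{ABK} S. Armstrong, A. Bou-Rabee and T. Kuusi, Anomalous scaling limit of a Brownian particle in a log-correlated potential, arXiv:2610.12335.

\bibitem{BB} M. T. Barlow and R. F. Bass, Brownian motion and harmonic analysis on Sierpinski carpets, \emph{Canad. J. Math.} 51 (1999).

\bibitem{BO} G. Ben Arous and H. Owhadi, Multi-scale homogenization with bounded ratios and anomalous slow diffusion, \emph{Comm. Pure Appl. Math.} 56 (2003). Statement numbers refer to arXiv:math/0105258.

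\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem{CG} J.-R. Chazottes and S. Gou\"ezel, Optimal concentration inequalities for dynamical systems, \emph{Comm. Math. Phys.} 316 (2012).

\bibitem{Da} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).

\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969).

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\bibitem{Kac} M. Kac, On the distribution of values of sums of the type $\sum f(2^kt)$, \emph{Ann. of Math.} 47 (1946).

\bibitem{Kaj} N. Kajino, An elementary proof that walk dimension is greater than two for Brownian motion on Sierpi\'nski carpets, arXiv:2005.02524.

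\bibitem{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961); A Harnack inequality for parabolic differential equations, ibid. 17 (1964).

\bibitem{NSX} W. Niu, Z. Shen and Y. Xu, Quantitative estimates in reiterated homogenization, arXiv:1909.09513.

\bibitem{NXZ} W. Niu, Y. Xu and J. Zhuge, Optimal convergence rates in multiscale elliptic homogenization, arXiv:2509.09410.

\bibitem{Ow} H. Owhadi, Anomalous slow diffusion from perpetual homogenization, \emph{Ann. Probab.} 31 (2003), 1935--1969.

\bibitem{SXZ} Z. Shen, Y. Xu and J. Zhuge, Quantitative homogenization of elliptic equations with infinitely many scales, arXiv:2605.02561.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965).

\bibitem{Zy} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

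\end{thebibliography}

\end{document}
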